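\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vc}{\operatorname{vc}}

\title{An ETH-Tight Algorithm for Continuous Euclidean \(k\)-Means}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Continuous Euclidean $k$-means is the problem of placing $k$ centers in $\R^d$ so that the total squared distance from $n$ given points to their closest centers is as small as possible. It is NP-hard already in the plane. Tan [2026] recently gave an exact algorithm for unrestricted $k$ that takes $O^*(2^{o(n)})$ time when $d=(\log n)^{o(1)}$. Its exponent is $\Omega(n/\log\log n)$ even for $d=2$.

We solve the problem deterministically in $O^*(2^{O(n^{1-1/d})})$ time and polynomial space for all $k$ and all $d\ge2$. The constant in the exponent does not depend on $d$. The running time is therefore $O^*(2^{O(\sqrt n)})$ in the plane, and it is subexponential whenever $d=o(\log n)$. The algorithm also works on the real RAM, which settles a question of Tan.

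Under the Exponential Time Hypothesis, we show that the exponent $n^{1-1/d}$ is optimal for every fixed $d\ge2$, and that the range $d=o(\log n)$ cannot be extended to $d\le\kappa\log n$ for any constant $\kappa>0$.
\end{abstract}

\section{Introduction}

An instance of continuous Euclidean $k$-means consists of a set $P$ of $n$ points in $\mathbb{Q}^d$ and an integer $1\le k\le n$. We may put $k$ centers anywhere in $\R^d$, and each input point pays its squared distance to the closest one. The best center for a group of points is their mean. Hence, the task is to divide $P$ into $k$ nonempty clusters whose total squared distance to their means is minimum. The objective goes back to Lloyd's work on quantization~\cite{Lloyd} and is now a standard model of clustering.

On the line, dynamic programming finds an optimal solution in polynomial time~\cite{Wu}. Inaba, Katoh, and Imai~\cite{IKI} solved the general problem with $O(n^{kd+1})$ arithmetic operations. Bai, Fomin, and Xu~\cite{BFX} reduced this to $n^{O(k/(\log k)^{2/3})}$ in the plane. Neither bound is subexponential when $k$ is linear in $n$. The problem is NP-hard for $d=2$~\cite{MNV} and for $k=2$~\cite{Dasgupta}, and it is APX-hard in general~\cite{ACKS}. Conditional time lower bounds were recently proved by Cohen-Addad, Karthik C.~S., Saulpic, and Schwiegelshohn~\cite{CKSS} for approximation in fixed dimension, and by Karthik C.~S. and Minzer~\cite{KM} for approximate and exact algorithms in high dimension.

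In terms of $n$ alone, dynamic programming over subsets takes $O^*(2^{O(n)})$ time in any dimension. Aman, Karthik C.~S., and Punna~\cite{AKP} asked whether one can go below $2^n$, and did so for $k=2$ and integer coordinates of size $2^{o(n)}$. For unrestricted $k$ in low dimension, the best result that we know of is due to Tan~\cite{Tan}, whose algorithm needs $O^*(2^{o(n)})$ time and polynomial space if $d=(\log n)^{o(1)}$. That algorithm tries all subsets of up to $n/K$ points, where $K=O(\log\log n)$. Thus, even in the plane, it saves little in the exponent. By comparison, Euclidean TSP~\cite{TSP} and many problems on geometric intersection graphs~\cite{Framework} can be solved in $2^{O(n^{1-1/d})}$ time for fixed $d$. Does the same hold for $k$-means, and up to which dimension is subexponential time possible?

Our main result is one bound that addresses both questions.

\begin{theorem}\label{thm:main}
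There are an absolute constant $c$ and a deterministic algorithm that, given any $d\ge2$, a set $P\subseteq\mathbb{Q}^d$ of $n$ points, and $1\le k\le n$, computes an optimal continuous Euclidean $k$-means partition of $P$ in
\[
O^*\bigl(2^{\,c\,n^{1-1/d}}\bigr)
\]
time and polynomial space. In particular, the time is $O^*(2^{o(n)})$ if $d=o(\log n)$.
\end{theorem}

Here $O^*(\cdot)$ hides a fixed polynomial in the encoding length of the input. There is no restriction on the bit length of the coordinates. For real coordinates, the same algorithm uses $2^{cn^{1-1/d}}\operatorname{poly}(n,d)$ arithmetic operations and comparisons. This is the extension to the real RAM left open in~\cite{Tan}.

We complement the algorithm with lower bounds under the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{thm:lower}
Unless ETH fails, continuous Euclidean $k$-means cannot be solved
\begin{enumerate}
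\item in $O^*(2^{o(n^{1-1/d})})$ time, for any fixed $d\ge2$;
\item in $O^*(2^{o(n)})$ time on instances with $d\le\kappa\log n$, for any constant $\kappa>0$.
\end{enumerate}
\end{theorem}

\subparagraph{Overview of our approach.}
We show that every optimal partition has a balanced union of clusters, or one large cluster, that can be described with $O(n^{1-1/d})$ bits. The algorithm decodes all strings of this length and recurses.

To find such a union, we intersect a random ball with a random halfspace and take the clusters whose centers lie in this region. It remains to describe the points that the region separates from their centers. Those that are very close to their centers lie in a thin layer along the boundary, and we list them. The other points may lie in dense parts of the input, where a list would be too long.

Our main observation is a local dichotomy, which we obtain by moving a single center. Consider a ball of radius $s$, and suppose that the ball and the clusters centered near it have $M$ points in total. Up to a factor $2^{O(d)}$, either at most $M^{d/(2d+2)}$ points of the ball are farther than $s$ from their centers, or at most $M^{d/(2d+2)}$ centers are near the ball. In the first case we list points. In the second case we describe the local Voronoi partition. Since $d/(2d+2)<1-1/d$, the total length of these descriptions decreases geometrically with $s$. It decreases so quickly that starting at a scale larger by an absolute constant cancels all factors $2^{O(d)}$.

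\subparagraph{Ideas taken from earlier work.}
Tan~\cite{Tan} used a split-and-merge argument to separate the centers of small clusters, and \cref{sec:move} develops that argument. Swapping one center is also standard in local search~\cite{Kanungo}. Tan's brute-force routine already recurses on a balanced union or one large cluster. The minimum-norm step in \cref{lem:record} appears in~\cite{Tan} as well, and we use it as a sample compression scheme~\cite{LW}. Enlarging a smallest dense ball or cube at random is a known way to obtain separators~\cite{SW,HarPeled}. Charging a dense cell a sublinear weight and summing over scales follows de Berg et al.~\cite{Framework}. The new parts are the dichotomy and an analysis with no loss in $d$.

\Cref{thm:lower} mostly combines known techniques: the encoding of edges as points~\cite{ACKS}, clique partitions of penny graphs~\cite{Cerioli}, and the grid embeddings of~\cite{Framework}. Its first part is an exact counterpart of the Gap-ETH lower bound $2^{\Omega(1/\varepsilon^{d-1})}$ for $(1+\varepsilon)$-approximation in~\cite{CKSS}.

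\section{Preliminaries}

The points of $P$ are distinct and come in a fixed order, and $d\ge2$. Logarithms have base $2$. Up to the end of \cref{sec:analysis}, all constants hidden by $O(\cdot)$ are absolute.

We write $B(z,R)$ for the closed ball with center $z$ and radius $R$. By comparing volumes, a subset of $B(z,R)$ with pairwise distances at least $s$ has at most
\begin{equation}\label{eq:packing}
(1+2R/s)^d
\end{equation}
points. A maximal such subset shows that this many balls of radius $s$ cover $B(z,R)$.

For a nonempty set $A\subseteq P$, let $\mu(A)$ be its mean, which we call its center, and let $\cost(A)=\sum_{p\in A}\|p-\mu(A)\|^2$. For every $z\in\R^d$,
\[
\sum_{p\in A}\|p-z\|^2=\cost(A)+|A|\,\|z-\mu(A)\|^2.
\]
In particular, splitting a cluster never increases the cost. Hence, no way of serving the points from at most $k$ locations is cheaper than an optimal $k$-partition.

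Fix an optimal partition of $P$ into $k\ge2$ clusters. For $p\in P$, let $c(p)$ be the center of its cluster, and let $r(p)=\|p-c(p)\|$.

\begin{lemma}\label{lem:strict}
The centers are distinct, and every $p\in P$ is strictly closer to $c(p)$ than to any other center.
\end{lemma}

\begin{proof}
If two clusters have the same center, their union contains a point $p$ different from that center. Moving one of the two centers to $p$ lowers the cost, which is impossible.

Now suppose that $p\in A$ and $\|p-\mu(A')\|\le\|p-\mu(A)\|$ for another cluster $A'$. Since the centers are distinct, $p\ne\mu(A)$. Thus, $A\setminus\{p\}$ is nonempty and its mean differs from $\mu(A)$. Serving $p$ from $\mu(A')$ and $A\setminus\{p\}$ from its own mean again lowers the cost.
\end{proof}

We will describe subsets of $P$ to a \emph{decoder} that knows $P$ but not the partition. An integer $x\ge0$ is written with $O(\log(x+2))$ bits in a self-delimiting code, so descriptions can be concatenated. The simplest description is a \emph{list}.

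\begin{lemma}[Lists]\label{lem:list}
If the decoder knows $Y\subseteq P$, then any $D\subseteq Y$ can be described with
\[
O\Bigl(1+\min\bigl\{|D|\log(|Y|+2),\ \sqrt{|D|\,|Y|}\bigr\}\Bigr)
\]
bits.
\end{lemma}

\begin{proof}
Write $|D|$, the position in $Y$ of the first element of $D$, and the differences between consecutive positions. These $|D|$ numbers $x_i$ are positive and sum to at most $|Y|$. This gives the first bound. The second follows from $\log(x_i+2)=O(\sqrt{x_i})$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{The Algorithm}

Let $\varepsilon=10^{-4}$. We call a union $S$ of clusters \emph{good} if $|S|\ge\varepsilon n$ and, in addition, $|S|\le(1-\varepsilon)n$ or $S$ is a single cluster. The algorithm rests on the following statement.

\begin{proposition}\label{prop:code}
There are an absolute constant $C_1$ and a deterministic polynomial-time decoder with the following property. For every $P$ and every optimal partition of $P$ into at least two clusters, there is a string of at most $C_1n^{1-1/d}$ bits from which the decoder, given $P$, computes a good set.
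\end{proposition}

The procedure $\textsc{Solve}(P)$ returns a partition of $P$ for every number of clusters from $1$ to $n=|P|$. It first stores the partition $\{P\}$, and stops if $n=1$. It then runs the decoder on all strings of at most $C_1n^{1-1/d}$ bits. For each output $S$ with $\varepsilon n\le|S|<n$, it performs three steps.
\begin{enumerate}
\item Call $\textsc{Solve}(P\setminus S)$.
\item If $|S|\le(1-\varepsilon)n$, call $\textsc{Solve}(S)$. Otherwise, use only the partition $\{S\}$ of $S$.
\item Combine each resulting partition of $S$ with each resulting partition of $P\setminus S$. For every number of clusters, keep the cheapest partition of $P$ seen so far.
\end{enumerate}

In the rest of this section, we construct the descriptions for the fixed optimal partition. We will use the following fact.
\begin{equation}\label{eq:quarter}
\text{Any family of clusters with at least $n/4$ points has a subfamily whose union is good.}
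\end{equation}
Indeed, if one cluster of the family has at least $n/4$ points, we take it. Otherwise, we add clusters until their total size first reaches $n/4$, at which point it is below $n/2$.

\subsection{Moving One Center}\label{sec:move}

Define
\[
\lambda=\min_{A\ne A'}|A|\,\|\mu(A)-\mu(A')\|^2,
\qquad
\alpha=\frac{d}{2d+2},
\]
where the minimum is over ordered pairs of clusters. By \cref{lem:strict}, $\lambda>0$. We can free one center at cost $\lambda$, so an additional center cannot gain much more than $\lambda$.

\begin{lemma}\label{lem:move}
For $z\in\R^d$, let $T=\{p\in P:\|p-z\|\le r(p)/2\}$. Then $\sum_{p\in T}r(p)^2\le8\lambda$.
\end{lemma}

\begin{proof}
Let $A,A'$ attain $\lambda$, and let $v=\mu(A)-\mu(A')$. We replace the center $\mu(A)$ by $z$, serve $T$ from $z$, and serve $A\setminus T$ from $\mu(A')$. All other points keep their centers.

The points of $T$ save at least $\frac34\sum_{p\in T}r(p)^2$. Since $\sum_{p\in A}(p-\mu(A))=0$, the additional cost of $A\setminus T$ is
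\begin{align*}
\sum_{p\in A\setminus T}\bigl(\|v\|^2+2\langle p-\mu(A),v\rangle\bigr)
&=|A\setminus T|\,\|v\|^2-2\sum_{p\in A\cap T}\langle p-\mu(A),v\rangle\\
&\le|A\setminus T|\,\|v\|^2+\sum_{p\in A\cap T}\Bigl(2\|v\|^2+\tfrac12r(p)^2\Bigr)\\
&\le2\lambda+\tfrac12\sum_{p\in T}r(p)^2.
\end{align*}
By optimality, the saving does not exceed the additional cost. Thus, $\frac14\sum_{p\in T}r(p)^2\le2\lambda$.
\end{proof}

The next two lemmas form the dichotomy. The first is useful when $\lambda$ is small, and the second when $\lambda$ is large.

\begin{lemma}[Few distant points]\label{lem:points}
Let $z\in\R^d$, $s>0$, and $a\ge1$. At most $11(1+8a)^d\lambda/s^2$ points $p\in P$ satisfy both $r(p)>s$ and $\|p-z\|\le a\,r(p)$.
\end{lemma}

\begin{proof}
For $i\ge0$, consider those points that also satisfy $2^is<r(p)\le2^{i+1}s$. They lie in $B(z,2^{i+1}as)$, which can be covered by $(1+8a)^d$ balls of radius $2^{i-1}s$. By \cref{lem:move}, applied to the center of such a ball, each ball contains at most $8\lambda/(4^is^2)$ of them. We sum over $i$ and use $8\cdot\frac43<11$.
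\end{proof}

\begin{lemma}[Few centers]\label{lem:centers}
Let $M\ge1$ and $s>0$ satisfy $\lambda\ge M^\alpha s^2$. If $j$ clusters with at most $M$ points in total have their centers in a ball of radius $4s$, then $j\le1024M^\alpha$.
\end{lemma}

\begin{proof}
Assume that $j\ge2$. At least $j/2$ of the clusters have size at most $2M/j$. By the definition of $\lambda$, the center of such a cluster is at distance at least $\sigma=\sqrt{\lambda j/(2M)}$ from every other center. In particular, $\sigma\le8s$. By~\eqref{eq:packing},
\[
j/2\le(1+8s/\sigma)^d\le(16s/\sigma)^d.
\]
Raising this to the power $2/d$ and using $2^{2/d}\le2$, we get
\[
j^{(d+2)/d}\le1024Ms^2/\lambda\le1024M^{1-\alpha}.
\]
The lemma follows from $(1-\alpha)\frac{d}{d+2}=\alpha$.
\end{proof}

\subsection{Describing a Local Voronoi Partition}

If only a few centers are near a set $Y$, we can describe their effect on $Y$ without writing down their coordinates. We call this description a \emph{Voronoi record}.

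\begin{lemma}[Voronoi records]\label{lem:record}
Let $S$ be a union of clusters, and suppose that the decoder knows a set $Y\subseteq P\cap B(z,R)$. Let $s>0$, let $Y'=\{p\in Y:r(p)\le s\}$, and let $j$ be the number of centers in $B(z,R+s)$. Then $Y'$ and $Y'\cap S$ can be described with
\[
O\bigl((j+1)\,d\,\log(|Y|+j+2)\bigr)
\]
bits. The decoder does not need to know $z$, $R$, or $s$.
\end{lemma}

\begin{proof}
The case $Y'=\emptyset$ takes one bit, so assume that $Y'\ne\emptyset$. Let $\mu_1,\ldots,\mu_j$ be the centers in $B(z,R+s)$. They include $c(p)$ for every $p\in Y'$. We give $p\in Y'$ the label $\ell(p)=i$ with $c(p)=\mu_i$, and we give the points of $Y\setminus Y'$ the label $0$.

Choose $s'>s$ such that no value $r(p)$ lies in $(s,s']$. In $\R^{d+2}$, define
\[
\hat p=(p,\,1,\,\|p\|^2),\qquad u_0=0,\qquad u_i=(-2\mu_i,\ \|\mu_i\|^2-s'^2,\ 1)\quad(1\le i\le j).
\]
Then $\langle u_i,\hat p\rangle=\|p-\mu_i\|^2-s'^2$ for $i\ge1$. If $p\in Y'$, this value is negative for $i=\ell(p)$, and by \cref{lem:strict} it is larger for every other $i\ge1$. If $p\in Y\setminus Y'$, it is positive for all $i\ge1$, since $\|p-\mu_i\|\ge r(p)>s'$. In both cases, $\ell(p)$ is the unique index in $\{0,\ldots,j\}$ that minimizes $\langle u_i,\hat p\rangle$.

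We now treat all $(j+1)(d+2)$ coordinates of $u=(u_0,\ldots,u_j)$ as unknowns. A large multiple of the vector above satisfies
\begin{equation}\label{eq:system}
\langle u_i-u_{\ell(p)},\hat p\rangle\ge1
\qquad\text{for all }p\in Y\text{ and }i\ne\ell(p).
\end{equation}
Let $u^*$ be the solution of~\eqref{eq:system} with minimum norm. It lies in the span of the coefficient vectors of the constraints that are tight at $u^*$. Otherwise, slightly shrinking its component orthogonal to this span would give a shorter solution. Choose a basis of the span among these vectors, and let $G$ be the matrix with this basis as its rows. Since $Gu^*=\mathbf1$, we have
\[
u^*=G^\top(GG^\top)^{-1}\mathbf1.
\]

The matrix $G$ has at most $(j+1)(d+2)$ rows, and each row is determined by a triple $(p,\ell(p),i)$. The record consists of $j$, the number of rows, these triples, and one bit per center that tells whether its cluster belongs to $S$. The decoder computes $u^*$. By~\eqref{eq:system}, it recovers every label $\ell(p)$ as the index minimizing $\langle u^*_i,\hat p\rangle$.
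\end{proof}

\subsection{Choosing the Scale}\label{sec:scale}

Let $C_0$ be a large absolute constant. We choose it after the constant $\beta$ of \cref{sec:small} and before $C_1$. If $n\le C_0^d$, then $n\le C_0n^{1-1/d}$. In this case, we apply~\eqref{eq:quarter} to all clusters and write down the characteristic vector of a good set.

From now on, assume that $n>C_0^d$. For large $C_0$, we have $d\le\log n$, and any given factor $2^{O(d)}$ is at most $n^{1/12}$. Moreover, $\alpha<\frac12$ and $\alpha\le1-\frac1d-\frac16$ for all $d\ge2$. Hence,
\begin{equation}\label{eq:slack}
2^{O(d)}n^\alpha\le10^{-5}n,
\qquad
2^{O(d)}n^\alpha\log n=O(n^{1-1/d}).
\end{equation}
We use~\eqref{eq:slack} for only finitely many factors $2^{O(d)}$, none of which depends on $C_0$.

Among the balls that are centered at an input point and contain at least $n/2$ input points, let $B(o,W)$ have minimum radius. Ties are broken by the order of $P$, so the decoder can find this ball. Since $n>2$, we have $W>0$. For the analysis, we translate and scale so that $o=0$ and $W=1$. The decoder can work with the original coordinates (see \cref{app:arith}). We now have
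\begin{equation}\label{eq:spread}
|P\cap B(0,1)|\ge n/2,
\qquad
|\{p'\in P:\|p-p'\|\ge1\}|\ge n/2\quad\text{for every }p\in P.
\end{equation}
The first bit of the description tells whether $\lambda\ge n^\alpha$.

\subsection{Handling Large \texorpdfstring{$\lambda$}{lambda}}

\begin{lemma}\label{lem:large}
If $\lambda\ge n^\alpha$, then some good set can be described with $O(n^{1-1/d})$ bits.
\end{lemma}

\begin{proof}
Let $s=\sqrt{\lambda/n^\alpha}\ge1$, and let
\[
F=\{p\in P:r(p)>s\text{ and }\|p\|\le3r(p)\}.
\]
By \cref{lem:points} and~\eqref{eq:slack}, $|F|\le2^{O(d)}n^\alpha\le n/4$. Every input point $p\in B(0,1)\setminus F$ has $r(p)\le s$, and thus $c(p)\in B(0,2s)$. By~\eqref{eq:spread}, the clusters centered in $B(0,2s)$ have at least $n/4$ points. By~\eqref{eq:quarter}, some of them form a good set $S$.

Every $p\in S$ satisfies $\|p\|\le2s+r(p)$. Hence, the points of $S$ with $r(p)>s$ belong to $F$. We list them with $2^{O(d)}n^\alpha\log n$ bits.

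The other points of $S$ lie in $Y=P\cap B(0,3s)$. We specify $Y$ by its size, since it consists of the $|Y|$ points closest to the origin. We then give the Voronoi record of $Y$ with threshold $s$. By \cref{lem:centers} with $M=n$, the ball $B(0,4s)$ contains $O(n^\alpha)$ centers. Thus, the record has $O(dn^\alpha\log n)$ bits. The lemma follows from~\eqref{eq:slack}.
\end{proof}

\subsection{Handling Small \texorpdfstring{$\lambda$}{lambda}}\label{sec:small}

Assume that $\lambda<n^\alpha$. Let $\beta\ge1$ be the integer constant chosen in the proof of \cref{lem:medium}, and let $\delta$ be the power of two with
\[
\beta n^{-1/d}\le\delta<2\beta n^{-1/d}.
\]
For large $C_0$, we have $\delta\le10^{-5}$.

\subparagraph{Choosing a random region.}
We choose
\[
g\in\{-1,1\}^d,\qquad\rho\in\delta\mathbb{Z}\cap(1,2],\qquad\tau\in\delta\mathbb{Z}\cap[-5,5)
\]
uniformly and independently. The randomness serves only to prove that a short description exists. Let
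\[
K=\{x:\|x\|\le\rho\text{ and }\langle g,x\rangle\le\tau\},
\qquad
S=\{p\in P:c(p)\in K\}.
\]
Then $S$ is a union of clusters. We call $p\in P$ an \emph{error} if exactly one of $p$ and $c(p)$ lies in $K$, and we denote the set of errors by $D$. The set $S$ is the symmetric difference of $P\cap K$ and $D$. Since $g,\rho,\tau$ take $O(\log n)$ bits, our task is to describe $D$.

Since $K\subseteq B(0,2)$, every error $p$ satisfies
\begin{equation}\label{eq:near}
\|p\|\le2+r(p).
\end{equation}
Moreover, $\rho$ lies between $\|p\|$ and $\|c(p)\|$, or $\tau$ lies between $\langle g,p\rangle$ and $\langle g,c(p)\rangle$. Define the \emph{margin} of a point $x$ by
\[
h(x)=\min\bigl\{\,\bigl|\|x\|-\rho\bigr|,\ |\langle g,x\rangle-\tau|\,\bigr\}.
\]
The function $h$ is $\sqrt d$-Lipschitz, and every error $p$ satisfies
\begin{equation}\label{eq:margin}
h(p)\le\max\{r(p),\,|\langle g,p-c(p)\rangle|\}\le\sqrt d\,r(p).
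\end{equation}
Each of $\rho$ and $\tau$ falls in a given interval of length $t$ with probability at most $t+\delta$. Thus, for every fixed $x$ and $t\ge\delta$,
\begin{equation}\label{eq:layer}
\Pr[h(x)\le t\mid g]\le6t.
\end{equation}
We also use the standard moment bounds $\E\langle g,v\rangle^2=\|v\|^2$ and $\E\langle g,v\rangle^4\le3\|v\|^4$.

\begin{lemma}\label{lem:balance}
With probability at least $\varepsilon$, we have $\varepsilon n\le|S|\le(1-\varepsilon)n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:spread}, at least $n^2/4$ ordered pairs $(p,p')$ of input points satisfy $\|p\|\le1$ and $\|p'-p\|\ge1$. Fix such a pair. The Paley--Zygmund inequality gives $\Pr[\langle g,p'-p\rangle^2\ge\frac14]\ge(\frac34)^2/3=\frac3{16}$. By symmetry, $\langle g,p'-p\rangle\ge\frac12$ with probability at least $\frac3{32}$. By Chebyshev's inequality, $|\langle g,p\rangle|>4$ with probability at most $\frac1{16}$. Hence, with probability at least $\frac1{32}$,
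\[
\langle g,p'-p\rangle\ge\tfrac12\qquad\text{and}\qquad|\langle g,p\rangle|\le4.
\]
For such a $g$, the value $\tau$ lies in $[\langle g,p\rangle,\langle g,p\rangle+\frac12)$ with probability $\frac1{20}$. In that event, $p\in K$ and $p'\notin K$. Summing over the pairs gives $\E[\,|P\cap K|\cdot|P\setminus K|\,]\ge n^2/2560$, and therefore
\[
\E\min\{|P\cap K|,|P\setminus K|\}\ge n/2560.
\]

We next bound $\E|D|$. A point $p$ is an error with probability at most
\[
(r(p)+\delta)+(\E|\langle g,p-c(p)\rangle|+\delta)\le2r(p)+2\delta.
\]
If $r(p)\le10^{-5}$, this is at most $4\cdot10^{-5}$. By~\eqref{eq:near}, an error with $r(p)>10^{-5}$ satisfies $\|p\|\le(2\cdot10^5+1)r(p)$. By \cref{lem:points} and~\eqref{eq:slack}, there are at most $2^{O(d)}\lambda\le10^{-5}n$ such errors. Thus, $\E|D|\le5\cdot10^{-5}n$.

It follows that $X=\min\{|S|,n-|S|\}$ satisfies $\E X\ge n/2560-\E|D|\ge2\varepsilon n$. Since $\E X\le\varepsilon n+n\Pr[X\ge\varepsilon n]$, the lemma follows.
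\end{proof}

We call an error $p$ \emph{short} if $r(p)\le\delta$, \emph{medium} if $\delta<r(p)\le1$, and \emph{long} if $r(p)>1$. We describe subsets of $D$ that together contain the errors of all three kinds. The decoder, which already knows $K$, takes their union.

\subparagraph{Describing the long errors.}
By~\eqref{eq:near}, a long error satisfies $\|p\|\le3r(p)$. By \cref{lem:points}, there are at most $2^{O(d)}\lambda\le2^{O(d)}n^\alpha$ long errors. By~\eqref{eq:slack}, listing them takes $O(n^{1-1/d})$ bits.

\subparagraph{Describing the short errors.}
The margin of a short error can be as large as $\sqrt d\,\delta$. To avoid losing a factor $\sqrt d$, we use the fact that it is usually $O(\delta)$.

\begin{lemma}\label{lem:short}
The short errors can be described with $O(n^{1-1/d})$ bits in expectation.
\end{lemma}

\begin{proof}
For $0\le i\le\lceil\log d\rceil$, let $Y_i=\{p\in P:h(p)\le2^i\delta\}$, and let $Y_{-1}=\emptyset$. The decoder can compute these sets. Let $D_i$ be the set of short errors in $Y_i\setminus Y_{i-1}$. By~\eqref{eq:margin}, every short error belongs to some $D_i$. We list $D_i$ as a subset of $Y_i$.

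By~\eqref{eq:layer}, $\E|Y_i|\le6\cdot2^i\delta n$. Let $i\ge1$ and $r(p)\le\delta$. By~\eqref{eq:margin}, $p\in D_i$ requires $|\langle g,p-c(p)\rangle|>2^{i-1}\delta$. This event depends only on $g$, and by the fourth moment bound its probability is at most $48\cdot16^{-i}$. Given $g$, the point lies in $Y_i$ with probability at most $6\cdot2^i\delta$. Hence,
\[
\E|D_i|\le288\cdot8^{-i}\delta n.
\]
This also holds for $i=0$, since $D_0\subseteq Y_0$. By the Cauchy--Schwarz inequality,
\[
\E\sqrt{|D_i|\,|Y_i|}\le\sqrt{\E|D_i|\cdot\E|Y_i|}=O(2^{-i}\delta n).
\]
By \cref{lem:list}, the expected total length is $O(\log d+\delta n)=O(n^{1-1/d})$.
\end{proof}

\subparagraph{Describing the medium errors.}
Fix a scale $s\in\{\delta,2\delta,4\delta,\ldots,\frac12\}$, and consider the errors with $s<r(p)\le2s$. By~\eqref{eq:near}, they lie in $B(0,3)$. Let $N_s$ be a maximal subset of $P\cap B(0,3)$ with pairwise distances greater than $s$, chosen greedily in the order of $P$. For $z\in N_s$, let
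\[
Y_z=P\cap B(z,s),
\qquad
M_z=|Y_z|+|\{p\in P:c(p)\in B(z,3s)\}|.
\]
These quantities do not depend on $K$, and the decoder can compute $N_s$ and $Y_z$. The sets $Y_z$ cover $P\cap B(0,3)$. By~\eqref{eq:packing}, every point of $\R^d$ lies in at most $7^d$ of the balls $B(z,3s)$, and
\begin{equation}\label{eq:net}
|N_s|\le(7/s)^d,
\qquad
\sum_{z\in N_s}M_z\le2\cdot7^dn.
\end{equation}
Let $\gamma=\frac12-\frac1{4d}$.

\begin{lemma}\label{lem:cell}
For each $z\in N_s$, we can describe with $2^{O(d)}M_z^\gamma$ bits a subset of $D$ that contains all errors $p\in Y_z$ with $s<r(p)\le2s$.
\end{lemma}

\begin{proof}
Write $M=M_z$. One bit tells whether $\lambda<M^\alpha s^2$.

If $\lambda<M^\alpha s^2$, we list the required errors as a subset of $Y_z$. They satisfy $\|p-z\|\le s<r(p)$. By \cref{lem:points} with $a=1$, there are at most $11\cdot9^dM^\alpha$ of them.

Otherwise, by \cref{lem:centers}, the ball $B(z,3s)$ contains $O(M^\alpha)$ centers. We give the Voronoi record of $Y_z$ with threshold $2s$. The decoder learns which points of $Y_z$ have $r(p)\le2s$ and which of those belong to $S$. Since it knows $K$, it learns which of them are errors.

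In both cases, we use $2^{O(d)}M^\alpha\log(2M)$ bits. Since $\gamma-\alpha=\frac{d-1}{4d(d+1)}\ge\frac1{12d}$, we have $\log(2M)=O(dM^{\gamma-\alpha})$.
\end{proof}

\begin{lemma}\label{lem:medium}
For a suitable absolute constant $\beta$, a subset of $D$ containing all medium errors can be described with $O(n^{1-1/d})$ bits in expectation.
\end{lemma}

\begin{proof}
Call $z\in N_s$ \emph{active} if $h(z)\le3ds$. If $Y_z$ contains an error $p$ with $r(p)\le2s$, then $h(z)\le h(p)+\sqrt d\,s\le3\sqrt d\,s$ by~\eqref{eq:margin}, so $z$ is active. It therefore suffices to concatenate the descriptions of \cref{lem:cell} over all scales and all active points, in a fixed order. The decoder can determine the active points itself.

By~\eqref{eq:layer}, each $z\in N_s$ is active with probability at most $18ds$. By H\"older's inequality and~\eqref{eq:net}, the expected length at scale $s$ is at most
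\[
18ds\cdot2^{O(d)}\sum_{z\in N_s}M_z^\gamma
\le18ds\cdot2^{O(d)}(7/s)^{d(1-\gamma)}(2\cdot7^dn)^\gamma
\le b^d\,s^{1-d(1-\gamma)}n^\gamma,
\]
where $b\ge1$ is an integer constant that does not depend on $\beta$ or $C_0$. We set $\beta=b^8$.

Write $s=2^i\delta=xn^{-1/d}$, so that $x\ge2^i\beta\ge1$. For $d\ge2$, we have $d(1-\gamma)-1=\frac d2-\frac34\ge\frac d8$. Thus,
\[
b^d\,s^{1-d(1-\gamma)}n^\gamma
=b^d\,x^{1-d(1-\gamma)}\,n^{1-1/d}
\le b^dx^{-d/8}\,n^{1-1/d}
\le2^{-i/4}\,n^{1-1/d}.
\]
The sum over $i\ge0$ is $O(n^{1-1/d})$.
\end{proof}

\section{Analysis of the Algorithm}\label{sec:analysis}

\subsection{Correctness}

\begin{proof}[Proof of \cref{prop:code}]
The case $n\le C_0^d$ was handled in \cref{sec:scale}, and the case $\lambda\ge n^\alpha$ is \cref{lem:large}. In the remaining case, we write $g,\rho,\tau$, followed by the descriptions of the long, short, and medium errors. This determines $S$. By the bound for long errors and \cref{lem:short,lem:medium}, the expected length is at most $C_2n^{1-1/d}$ for an absolute constant $C_2$.

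By Markov's inequality, the length exceeds $(2C_2/\varepsilon)n^{1-1/d}$ with probability at most $\varepsilon/2$. By \cref{lem:balance}, $S$ is good with probability at least $\varepsilon$. Hence, some choice gives a good set with a description of length $O(n^{1-1/d})$.

The decoder only computes greedy nets, compares distances and margins with thresholds, reads lists, and solves linear systems of size $O(nd)$. It rejects a string if the string is malformed, a number is out of range, or a matrix $GG^\top$ is singular. Thus, it runs in polynomial time on every string (see also \cref{app:arith}).
\end{proof}

We show by induction on $n$ that $\textsc{Solve}(P)$ returns an optimal partition for every $k$. Each candidate that it considers is a partition of $P$, whatever string was decoded. It is therefore enough to show that one candidate is optimal. This is clear for $k=1$.

For $k\ge2$, fix an optimal partition. By \cref{prop:code}, some string is decoded into a good set $S$, and $\varepsilon n\le|S|<n$. Suppose that $S$ consists of $t$ clusters. By induction, the first step finds an optimal partition of $P\setminus S$ into $k-t$ clusters. If $|S|\le(1-\varepsilon)n$, the second step finds an optimal partition of $S$ into $t$ clusters. Otherwise, $t=1$ and the second step uses $\{S\}$. In both cases, the combination has $k$ clusters and costs no more than the fixed partition.

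\subsection{Running Time and Space}

\subparagraph{Total running time.}
A call on $m\ge2$ points tries fewer than $2^{C_1m^{1-1/d}+1}$ strings. For each string, it does polynomial work and makes at most two recursive calls on at most $(1-\varepsilon)m$ points. Hence, it has at most $2^{(C_1+2)m^{1-1/d}}$ children. A call at depth $i$ has at most $(1-\varepsilon)^in$ points, so the depth is $O(\log n)$. Since $1-1/d\ge\frac12$,
\[
\sum_{i\ge0}\bigl((1-\varepsilon)^in\bigr)^{1-1/d}\le\frac{n^{1-1/d}}{1-\sqrt{1-\varepsilon}}.
\]
Multiplying the branching factors, we obtain the running time
\[
\boxed{O^*\bigl(2^{\,c\,n^{1-1/d}}\bigr)}
\qquad\text{with}\qquad c=\frac{C_1+2}{1-\sqrt{1-\varepsilon}}.
\]
If $d=o(\log n)$, then $n^{1-1/d}=n\cdot2^{-(\log n)/d}=o(n)$.

\subparagraph{Space usage.}
Each call on the stack holds one string, one subset, and $O(n)$ partitions with their costs. The stack has depth $O(\log n)$, and by \cref{app:arith} all numbers have polynomial bit length. The space is therefore polynomial. This completes the proof of \cref{thm:main}.

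\section{Lower Bounds}

We reduce from Vertex Cover. Let $\vc(G)$ be the minimum size of a vertex cover of $G$. Under ETH, $\vc(G)$ cannot be computed in $2^{o(m)}$ time on graphs with $m$ edges~\cite{IPZ}.

\emph{Splitting} a vertex $v$ means replacing it by a path $v'uv''$ and distributing its edges between $v'$ and $v''$. This increases $\vc$ by exactly one. Indeed, a cover containing $v$ can use $v'$ and $v''$ instead, and a cover avoiding $v$ can add $u$. Conversely, if a cover contains at least two of $v',u,v''$, we replace them by $v$. Otherwise, it contains $u$ and all former neighbors of $v$, and we drop $u$.

By splitting repeatedly and treating components separately, we may assume that $G$ is connected and has maximum degree three. Subdividing an edge twice is a special case of splitting. Hence, if every edge is subdivided an even number of times, $\vc$ changes by a known amount.

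\subsection{Representing Edges by Points}

A point set $\{p_e:e\in E(F)\}$ \emph{represents} a graph $F$ if, for distinct edges $e,f$, we have $\|p_e-p_f\|=1$ when they share an endpoint and $\|p_e-p_f\|\ge\frac32$ otherwise.

\begin{lemma}\label{lem:represent}
Let $P$ represent a triangle-free graph $F$ with $n$ edges, and let $1\le k\le n$. If $\vc(F)\le k$, the optimal $k$-means cost of $P$ is $\frac{n-k}2$. Otherwise, it is at least $\frac{n-k}2+\frac1n$.
\end{lemma}

\begin{proof}
For every cluster $A$, we have $\cost(A)=\frac1{|A|}\sum_{\{p,p'\}\subseteq A}\|p-p'\|^2$. This equals $\frac{|A|-1}2$ if the corresponding edges pairwise intersect, and is larger by at least $\frac5{4|A|}>\frac1n$ otherwise. In a triangle-free graph, pairwise intersecting edges form a star. Finally, $E(F)$ can be partitioned into $k$ nonempty stars if and only if $\vc(F)\le k$.
\end{proof}

The point sets below have $d=O(\log n)$ and coordinates of absolute value $n^{O(1)}$. Rounding the coordinates to $O(\log n)$ bits changes the cost of every partition by less than $\frac1{3n}$. We may therefore use irrational coordinates in the constructions.

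\subsection{Fixed Dimension}

\begin{proof}[Proof of \cref{thm:lower}, part 1]
We first construct a graph $G'$ of maximum degree three for which $\vc(G')-\vc(G)$ is known. We also construct a subdivision $H$ of $G'$ that is a subgraph of the $d$-dimensional grid with side length $O(m^{1/(d-1)})$.

For fixed $d\ge3$, de Berg et al.~\cite{Framework} show that every connected graph with $m$ edges is a minor of such a grid, and their embedding is constructed in polynomial time. A minor of maximum degree three yields a subdivision, by reducing each branch set to a minimal tree joining its attachment points. Thus, we can take $G'=G$.

For $d=2$, we draw $G$ along the lines of an $O(m)\times O(m)$ grid, allowing crossings. We put the vertices on one row and give each edge its own row and two columns. Garey, Johnson, and Stockmeyer~\cite{GJS} give a fixed planar gadget such that replacing a crossing by the gadget increases $\vc$ by exactly $13$. Splitting vertices along their cyclic edge orders reduces the degrees in the gadget to at most three and keeps it planar. Every plane graph of maximum degree at most four has an orthogonal grid drawing with the same embedding~\cite{Tamassia}. Hence, after refining the grid by a constant factor, we can draw one gadget at each crossing. This gives $G'$ and $H$.

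We now scale $H$ so that its edges have length $15$. For every vertex $v$, we place a point, called a \emph{port}, on each incident edge. If the edges at $v$ are pairwise orthogonal, the ports are at distance $1/\sqrt2$ from $v$. Otherwise, two edges are opposite. Their ports are at distance $\frac12$ from $v$, and the port on a third edge is at distance $\sqrt3/2$. In all cases, the ports of $v$ have pairwise distance $1$.

The two ports on an edge $e$ are at some distance $L\in[13,14]$. For either value $t\in\{14,15\}$, we can join them by a chain of $t$ unit steps. The first three and the last $t-11$ steps follow $e$. The eight steps between them alternately leave $e$ and return to it, and each advances along $e$ by $(L-t+8)/8\in[\frac34,1]$. The $t+1$ points of this chain correspond to the edges obtained by subdividing $e$ exactly $t$ times. Let $F$ be the resulting subdivision of $H$, which is triangle-free. We choose the values $t$ so that every edge of $G'$ is subdivided an even number of times in $F$.

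We check that the points represent $F$. Adjacent edges of $F$ give distance $1$ by construction. Nonconsecutive points of one chain differ by at least $\frac32$ along their edge. Every chain stays within distance $1$ of its edge, so chains of disjoint edges are at least $13$ apart. Finally, consider points on the chains of two edges that meet at $v$, not both ports of $v$. If one of them is off its edge, its coordinate along that edge, measured from $v$, exceeds $3$, while the same coordinate of the other point is at most $1$. If both lie on their edges, one has coordinate at least $\frac32$ along its edge, while the same coordinate of the other is at most $0$.

The number of points is $n=O(m^{d/(d-1)})$. By \cref{lem:represent}, an $O^*(2^{o(n^{1-1/d})})$-time algorithm would compute $\vc(F)$, and hence $\vc(G)$, in $2^{o(m)}$ time.
\end{proof}

\subsection{Logarithmic Dimension}

\begin{proof}[Proof of \cref{thm:lower}, part 2]
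Let $G$ have $N$ vertices, with $N$ large, and let $b=\lfloor\frac\kappa{20}\log N\rfloor$. Choose an integer $M$, depending only on $\kappa$, such that $(\sqrt M/2)^b\ge N$. A Hamming ball of radius $b/2$ in $\{1,\ldots,M\}^b$ has at most $2^bM^{b/2}$ elements. Thus, a greedy search finds $N$ words with pairwise Hamming distance at least $b/2$ in time $M^{O(b)}=N^{O(1)}$. We map a word $y$ to the unit vector
\[
b^{-1/2}\Bigl(\cos\tfrac{\pi y_i}{2M},\ \sin\tfrac{\pi y_i}{2M}\Bigr)_{i=1}^b\in\R^{2b}.
\]
The inner product of two of the $N$ vectors lies between $0$ and $\frac12(1+\cos\frac\pi{2M})$. Hence, each vector is at distance at least $\eta$ from the line spanned by any other, where $\eta>0$ depends only on $\kappa$.

We greedily color $G$ with ten colors so that vertices at distance one or two receive different colors. We divide the coordinates of $\R^{20b}$ into ten blocks, one per color. Each vertex $v$ receives its own vector $x_v$ from the family above, placed in the block of its color. Let $\Lambda\ge5/\eta$ be an even integer constant. We put $v$ at $\Lambda x_v/\sqrt2$ and draw the edges as segments. For a path $uvw$, the vectors $x_u,x_v,x_w$ are orthonormal. Thus, every edge has length $\Lambda$, and adjacent edges meet at an angle of $60^\circ$.

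On each edge, we place points at distances $1,\ldots,\Lambda-1$ from one end. We claim that they represent the triangle-free graph $F$ obtained by subdividing every edge $\Lambda-2$ times. The distances within one edge are as required. Points at distances $i,j\ge1$ from a common vertex on different edges have squared distance $i^2+j^2-ij$. This is $1$ if $i=j=1$, and at least $3$ otherwise.

Now let $p$ lie on an edge $uv$, at least as close to $u$ as to $v$, and let $p'$ lie on a disjoint edge. We project both points onto the block of $u$. The image of $p$ is $ax_u$ with $a\ge\Lambda/(2\sqrt2)$. The image of $p'$ is zero or a multiple of $x_{u'}$ for some $u'\ne u$ of the same color. Hence, $\|p-p'\|\ge a\eta\ge\frac32$, which proves the claim.

We have $n=(\Lambda-1)m\ge N$ points in dimension $20b\le\kappa\log n$. By \cref{lem:represent}, an $O^*(2^{o(n)})$-time algorithm would compute $\vc(G)$ in $2^{o(m)}$ time.
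\end{proof}

\section{Conclusion}

We have shown that continuous Euclidean $k$-means can be solved in $O^*(2^{O(n^{1-1/d})})$ time and polynomial space, uniformly in $k$ and $d$. Under ETH, this determines the optimal exponent up to a constant factor in every fixed dimension. It also shows that subexponential time ends at logarithmic dimension.

The proof uses optimality in two ways: each point is served by its closest center, and moving one center does not help. These properties alone give a short description of a good set. We made no attempt to reduce the constants, which are far too large for practical use.

Two questions remain. First, when $d$ tends to infinity but $d=o(\log n)$, we have not proved a matching lower bound. Second, \cref{thm:main} beats $2^n$ for $d\le\kappa\log n$ only when $\kappa$ is a small constant. It does not answer the question of Aman, Karthik C.~S., and Punna in arbitrary dimension.

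\subparagraph{Disclosure about use of AI.}
This paper, including its proofs, was produced by an AI system. It has not been independently refereed.

\appendix
\section{Exact Arithmetic}\label{app:arith}

The radius $W$ in \cref{sec:scale} may be irrational, but $W^2$ is the squared distance between two input points. In the original coordinates, every test involving $K$, a margin, a net, or a set $Y_z$ consists of comparisons of one form. A distance between input points, or a value $\langle g,p-o\rangle$, is compared with $qW$, where $q$ is a rational number with $O(\log n)$ bits. Such a comparison is decided by checking signs and squaring. The value $\delta$ is the smallest power of two with $\delta^dn\ge\beta^d$. The statement of \cref{lem:record} is invariant under translation and scaling, so we apply it in the original coordinates.

For rational inputs, the linear systems in \cref{lem:record} have polynomial encoding length and can be solved exactly in polynomial time. If $\Delta$ is the product of the input denominators, the cost of every partition is an integer multiple of $1/(\Delta^2\,n!)$ and has polynomial bit length. Recursive calls receive subsets of the original input, so bit lengths do not grow with the depth.

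The algorithm applies only addition, subtraction, multiplication, division, and comparison to the coordinates. For real inputs, it therefore runs on the real RAM with $2^{cn^{1-1/d}}\operatorname{poly}(n,d)$ operations and $\operatorname{poly}(n,d)$ registers.

\end{document}
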